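\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Am}{\operatorname{Am}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
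\newcommand{\kb}{\overline{k}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Xb}{\overline{X}}

\begin{document}

\title{Amitsur groups of almost homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n$, the possible orders of the Amitsur
group of a finite group acting on a variety where a connected linear
algebraic group has a dense orbit.
This covers all toric and spherical varieties.
An integer $\prod p^{a_p}$ occurs if and only if $\sum a_p(p-1) \le n$.
Thus different primes have to share the dimension, which the known
divisibility properties of the Euler-Poincar\'e characteristic cannot
detect.
As a consequence, the logarithm of the largest Amitsur period is
asymptotic to $\sqrt{n \log n}$.
We also find the least dimension of a homogeneous space that splits a
Brauer class of squarefree index.
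The key step extends an inequality of Lenstra and Oort to arbitrary finite
groups, using semistability of Euclidean lattices.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose a finite group $G$ acts on a smooth projective complex variety $X$
of dimension $n$.
To each $G$-invariant line bundle one attaches a class in
$H^2(G,\CC^\times)$, which vanishes exactly when the bundle is
linearizable.
These classes form the \emph{Amitsur group} $\Am(X,G)$,
an equivariant birational invariant~\cite{BCDP}.
Its exponent is the \emph{Amitsur period}.

Which groups occur in a given dimension?
For rational surfaces, the answer is $0$, $\ZZ/2\ZZ$, $(\ZZ/2\ZZ)^2$ and
$\ZZ/3\ZZ$ by \cite[Proposition~A.7]{BCDP}.
Sharma has treated the families of smooth Fano
threefolds~\cite{ShaA,ShaB}.
In arbitrary dimension, Duncan and Sharma~\cite{DS} proved that the Amitsur
period divides
\begin{equation} \label{eq:DS}
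\chi(\mathcal{O}_X) \lcm\{1,\ldots,n+1\},
\end{equation}
and they showed how to compute the largest Amitsur groups of a given toric
variety from its fan.

The bound \eqref{eq:DS} is a separate condition at each prime.
So are the restrictions on group actions that come from Chern
numbers, such as those in \cite{Haution}.
Yet the list for surfaces shows that the primes are not independent:
periods $2$ and $3$ both occur, while period $6$ does not.
We explain this in all dimensions for a large class of varieties.

\medskip

For a positive integer $m$, put
\[
\delta(m) := \sum_{p \text{ prime}} v_p(m)(p-1).
\]
We call $X$ \emph{almost homogeneous} if some connected linear algebraic
group acts on $X$ with a dense orbit.
Examples are toric varieties, flag varieties, spherical varieties and
equivariant compactifications of connected linear groups.
The finite group $G$ is not required to preserve the given orbit.

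\begin{theorem}[cf.~Theorem~\ref{thm:main}] \label{thm:1}
A positive integer $m$ is the order of $\Am(X,G)$ for some almost
homogeneous variety $X$ of dimension $n$ and some finite group $G$ if and
only if $\delta(m) \le n$.
\end{theorem}

In particular, the order is at most $2^n$, and the theorem lists all
Amitsur groups of squarefree exponent up to isomorphism.
The same bound holds for rationally connected varieties on which a
connected linear group has an orbit of codimension at most $2$.

The logarithm of $\lcm\{1,\ldots,n+1\}$ is asymptotic to $n$.
The true growth of the period is much slower:

\begin{theorem}[cf.~Theorem~\ref{thm:period}] \label{thm:2}
If $e(n)$ is the largest Amitsur period of an almost homogeneous variety
of dimension $n$, then $\log e(n) \sim \sqrt{n \log n}$.
\end{theorem}

We deduce these results from an arithmetic one.
For a variety $U$ over a field $k$, let $\Am(U/k)$ be the kernel of
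$\Br(k) \to \Br(k(U))$.

\begin{theorem}[cf.~Theorem~\ref{thm:homogeneous}] \label{thm:3}
Let $U$ be a homogeneous space of a connected linear algebraic group over a
field $k$ of characteristic $0$.  Then $\Am(U/k)$ is finite and
$\delta(|\Am(U/k)|) \le \dim U$.
\end{theorem}

Nothing is assumed about the stabilizers.
It follows that the smallest homogeneous space splitting a central simple
algebra of squarefree index $m$ has dimension $\sum_{p \mid m}(p-1)$
(Corollary~\ref{cor:splitting}).
This is the value that Colliot-Th\'el\`ene, Karpenko and
Merkurjev~\cite{CKM} conjectured for the canonical dimension of the
Severi-Brauer variety, and established for $m=6$.

The essential case of Theorem~\ref{thm:3} is that of a torsor under a
torus.  It comes down to the following statement about integral
representations.

\begin{theorem}[cf.~Theorems~\ref{thm:irreducible} and~\ref{thm:lattice}]
\label{thm:4}
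Let a finite group $W$ act faithfully on a lattice $M$ of rank $n$.
Then $\delta(|H^1(W,M)|) \le n$.
If $M \otimes \QQ$ is irreducible, then
\[
|H^1(W,M)| \le p^{n/(p-1)}
\]
for every prime $p$ dividing $|W|$.
\end{theorem}

The point of the second inequality is that a single prime bounds the
\emph{whole} group, including its prime-to-$p$ part.
For cyclic $W$, the first inequality is essentially due to Lenstra and
Oort~\cite{LO}, who used $\delta$ to bound the torsion of abelian varieties
with purely additive reduction.
Their bound was refined by Lorenzini~\cite{Lorenzini} and
Edixhoven~\cite{Edixhoven}.
Those arguments use the characteristic polynomial of a generator of tame
inertia.
For a general group there is no such generator.
We compare covolumes for an invariant inner product instead, and no
information about finite simple groups is needed.

Two natural problems are not settled here.
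We do not know whether Theorem~\ref{thm:1} holds for all rationally
connected varieties (see Remark~\ref{rem:RC}).
Also, when the exponent is not squarefree, we find the possible
isomorphism types only for toric actions that are solvable on the character
lattice (Theorem~\ref{thm:toric}).

Section~\ref{sec:prelims} relates the equivariant and arithmetic Amitsur
groups.
Section~\ref{sec:polynomials} records what numerical polynomials give at a
single prime.
Theorem~\ref{thm:4} is proved in Section~\ref{sec:lattices}, and
Theorem~\ref{thm:3} in Section~\ref{sec:homogeneous}.
In Section~\ref{sec:bounds}, we return to finite group actions and prove
Theorems~\ref{thm:1} and~\ref{thm:2}.
Section~\ref{sec:examples} contains the examples showing sharpness, along
with some that explain the hypotheses.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $k$ is a field of characteristic $0$ with algebraic closure
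$\kb$ and absolute Galois group $\Gamma$.
Varieties are geometrically integral, and a bar denotes base change to
$\kb$.
Actions of finite groups need not be faithful.

\subsection{Two measures of size}

For a finite group $A$, write $\delta(A) := \delta(|A|)$.
An inequality $\delta(A) \le n$ includes the assertion that $A$ is finite.
We have
\[
\delta(mm') = \delta(m)+\delta(m')
\quad \text{and} \quad
\log_2 m \le \delta(m) \le m-1 .
\]
If $A \cong \bigoplus_i \ZZ/q_i\ZZ$, where the $q_i$ are prime powers, then
we also put
\[
\omega(A) := \sum_i (q_i-1) .
\]
Thus $\delta(A) \le \omega(A)$, with equality exactly when the exponent of
$A$ is squarefree.
Neither function increases on passing to a subgroup or a quotient.

\subsection{Amitsur groups over a field}

By definition, $\Am(U/k)$ depends only on the function field of $U$.
If $U' \dashrightarrow U$ is dominant, then $\Am(U/k) \subseteq \Am(U'/k)$.
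See \cite{Liedtke} for background.

\begin{lemma} \label{lem:fibration}
If $U \to Y$ is a dominant morphism of varieties with geometrically
integral generic fiber $F$, then
\[
\delta(\Am(U/k)) \le \delta(\Am(Y/k)) + \delta(\Am(F/k(Y))) .
\]
\end{lemma}

\begin{proof}
Restriction from $k$ to $k(Y)$ maps $\Am(U/k)$ to $\Am(F/k(Y))$, and the
kernel is $\Am(Y/k)$.
\end{proof}

\begin{lemma} \label{lem:HS}
Let $U$ be a smooth variety and let $M := \kb[U]^\times/\kb^\times$.
\begin{enumerate}
\item If $\Pic(\Ub)=0$, then $\Am(U/k)$ is a quotient of $H^1(\Gamma,M)$.
\item If $M=0$, then there is a surjection
$\partial : \Pic(\Ub)^\Gamma \to \Am(U/k)$ with kernel $\Pic(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U$ is smooth, $\Br(U)$ injects into $\Br(k(U))$.
The Hochschild-Serre spectral sequence gives an exact sequence
\[
\Pic(U) \to \Pic(\Ub)^\Gamma \to H^2(\Gamma,\kb[U]^\times) \to \Br(U),
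\]
from which (b) is immediate.
In case (a), it shows that $\Am(U/k)$ is the kernel of
$H^2(\Gamma,\kb^\times) \to H^2(\Gamma,\kb[U]^\times)$.
That kernel is the image of $H^1(\Gamma,M)$.
\end{proof}

\subsection{Twisting}

We pass from group actions to fields by twisting, as in \cite{DR}.
Let $G$ be a finite group.
Let $L$ be the function field of a faithful complex representation of $G$,
and let $k=L^G$.
For a quasi-projective complex $G$-variety $X$, the diagonal action of $G$
on $X_L$ is a descent datum.
It defines a $k$-variety ${}^L\!X$ with function field $L(X)^G$.

\begin{lemma} \label{lem:twist}
If $X$ is smooth and projective, then $\Am(X,G)$ is isomorphic to a
subgroup of $\Am({}^L\!X/k)$.
\end{lemma}

\begin{proof}
By unique factorization, $L^\times/\CC^\times$ is a permutation module.
Hence $H^1(G,L^\times/\CC^\times)=0$, and
$H^2(G,\CC^\times) \to H^2(G,L^\times) \subseteq \Br(k)$ is injective.

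Let $\mathcal{L}$ be a $G$-invariant line bundle.
Choose a lift $\widetilde{g}$ to $\mathcal{L}$ of each $g \in G$, so that
the class of $\mathcal{L}$ in $H^2(G,\CC^\times)$ is given by
$\widetilde{g}\,\widetilde{h} = c(g,h)\widetilde{gh}$.
If $s$ is a nonzero rational section and $\widetilde{g}s = f_g s$, then
$c(g,h) = f_g \, g(f_h) f_{gh}^{-1}$.
Thus the class vanishes in $H^2(G,L(X)^\times) \subseteq \Br(L(X)^G)$.
\end{proof}

\section{Numerical polynomials}
\label{sec:polynomials}

We need one auxiliary estimate at a single prime.
It rests on the same divisibility property as \eqref{eq:DS}.
The argument is a variant of Olson's computation of the Davenport constant
of a $p$-group~\cite{Olson}.

\begin{lemma} \label{lem:polynomial}
Let $A = \langle a_1 \rangle \oplus \cdots \oplus \langle a_r \rangle$ be a
finite abelian $p$-group.
Suppose $f \in \QQ[x_1,\ldots,x_r]$ takes integer values on $\NN^r$,
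that $p \nmid f(0)$, and that
\[
f(\mathbf{x})\,(x_1a_1+\cdots+x_ra_r) = 0
\quad \text{for all } \mathbf{x} \in \NN^r .
\]
Then $\deg f \ge \omega(A)$.
\end{lemma}

\begin{proof}
Let $q_i$ be the order of $a_i$, and let $\Delta_i$ be the forward
difference in the variable $x_i$.
The integer $(\Delta_1^{q_1-1} \cdots \Delta_r^{q_r-1}f)(0)$ is an
integral combination of the values $f(\mathbf{x})$ with $0 \le x_i < q_i$,
in which $f(0)$ has coefficient $\pm 1$.
For every other such $\mathbf{x}$, we have $\sum x_ia_i \ne 0$, so $p$
divides $f(\mathbf{x})$.
Therefore this difference of order $\sum (q_i-1)$ is nonzero.
\end{proof}

\begin{proposition} \label{prop:one_prime}
Let $U$ be a geometrically unirational variety over $k$.
If $A$ is a finite $p$-subgroup of $\Am(U/k)$, then $\omega(A) \le \dim U$.
\end{proposition}

\begin{proof}
Let $X$ be a smooth projective model of $U$; then $\chi(\mathcal{O}_X)=1$.
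Write $A = \bigoplus \langle a_i \rangle$ and choose
$D_i \in \Pic(\Xb)^\Gamma$ with $\partial(D_i)=a_i$.
We have $\chi(D)\partial(D)=0$ for every $D \in \Pic(\Xb)^\Gamma$ by
\cite[Proposition~7.1.15(ii)]{CS}.
Apply Lemma~\ref{lem:polynomial} to $f(\mathbf{x}) = \chi(\sum x_iD_i)$,
which has degree at most $\dim X$.
\end{proof}

\begin{remark} \label{rem:numerical}
Arguments of this kind cannot relate two primes.
For example, $f(x)=1+5x^2$ has degree $2$ and constant term $1$, and
$xf(x)$ is always divisible by $6$.
So the identity $\chi(D)\partial(D)=0$ alone does not exclude period $6$ on
a surface with $\chi(\mathcal{O}_X)=1$.
\end{remark}

\section{Lattices}
\label{sec:lattices}

In this section, $W$ is a finite group, $M$ is a $W$-lattice of rank $n$,
and $V := M \otimes \QQ$.
Define
\[
\Lambda := \{ v \in V \mid (1-w)v \in M \text{ for all } w \in W \}.
\]
The cohomology sequence of $0 \to M \to V \to V/M \to 0$ gives
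\begin{equation} \label{eq:H1}
H^1(W,M) \cong \Lambda/(M+V^W).
\end{equation}
Suppose $N$ is a subgroup of the image of $W$ in $\operatorname{GL}(V)$
with $V^N=0$.
Then $|N|v = \sum_{w \in N}(1-w)v$ for all $v \in V$, and so
\begin{equation} \label{eq:killed}
|N|\,\Lambda \subseteq M .
\end{equation}
In particular, if $V^W=0$, then $\Lambda$ is a $W$-stable lattice and
$H^1(W,M) \cong \Lambda/M$.

\subsection{Semistability}

Fix a $W$-invariant positive definite inner product on $V$ with rational
values.
For a finitely generated subgroup $L \subset V$, let $\vol(L)$ be the
covolume of $L$ in its real span, with $\vol(0)=1$.
For a subspace $U \subseteq V$, let $\pi_U$ be the orthogonal projection
with kernel $U$.
If $U$ lies in the span of $L$, then
\begin{equation} \label{eq:vol}
\vol(L) = \vol(L \cap U) \vol(\pi_U L).
\end{equation}

The next lemma says that a lattice with an irreducible group of isometries
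is semistable.
It is a known consequence of the canonical filtration of
Stuhler~\cite{Stuhler} and Grayson~\cite{Grayson}; see also~\cite{Bost}.
We include the short proof.

\begin{lemma} \label{lem:semistable}
Suppose $V$ is irreducible, and let $L \subset V$ be a $W$-stable lattice
of rank $n$.
\begin{enumerate}
\item If $L' \subseteq L$ has rank $m>0$, then
$\vol(L')^{1/m} \ge \vol(L)^{1/n}$.
\item If $U \subset V$ has codimension $m>0$, then
$\vol(\pi_U L)^{1/m} \le \vol(L)^{1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $U$, put $d(U) := \log \vol(L \cap U)$.
Given two subspaces $U$ and $U'$, we have
\[
\vol\bigl(\pi_U(L \cap (U+U'))\bigr)
\le \vol\bigl(\pi_U(L \cap U')\bigr)
\le \vol\bigl(\pi_{U \cap U'}(L \cap U')\bigr).
\]
Indeed, the middle group has finite index in the left one.
It is also the isomorphic image of the right one under $\pi_U$, which does
not increase lengths.
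By \eqref{eq:vol}, this says that
\begin{equation} \label{eq:submodular}
d(U+U') + d(U \cap U') \le d(U) + d(U').
\end{equation}

The number $\vol(L \cap U)$ is the length of a nonzero vector in the
lattice $\bigwedge^{\dim U} L$.
Hence $d(U)/\dim U$ attains a minimum $\mu$ as $U$ runs over the nonzero
subspaces.
If $U$ and $U'$ attain the minimum, then so does $U+U'$, by
\eqref{eq:submodular} and the inequality
$d(U \cap U') \ge \mu \dim (U \cap U')$.
So there is a largest subspace attaining the minimum.
It is $W$-stable, and therefore equal to $V$.

Part (a) follows because $\vol(L') \ge \vol(L \cap \QQ L')$.
Part (b) follows from (a) and \eqref{eq:vol}.
\end{proof}

\subsection{The main inequality}

\begin{theorem} \label{thm:irreducible}
Suppose $V$ is irreducible, and let $p$ be a prime dividing the order of
the image of $W$ in $\operatorname{GL}(V)$.  Then
\[
|H^1(W,M)| \le p^{n/(p-1)} .
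\]
\end{theorem}

\begin{proof}
The action is nontrivial, so $V^W=0$ and
$|H^1(W,M)| = \vol(M)/\vol(\Lambda)$.

Choose $h \in W$ acting on $V$ with order $p$.
Let $\pi$ be the orthogonal projection with kernel $V^h$, and let $m>0$ be
the dimension of $\pi V$.
The characteristic polynomial of $h$ on $\pi V$ is
$(1+t+\cdots+t^{p-1})^{m/(p-1)}$.
Hence $1-h$ acts on $\pi V$ with determinant $p^{m/(p-1)}$.
The group $(1-h)\Lambda = (1-h)\pi\Lambda$ therefore has rank $m$, and
\[
\vol\bigl((1-h)\Lambda\bigr) = p^{m/(p-1)} \vol(\pi\Lambda).
\]
By the definition of $\Lambda$, this group is contained in $M$.
Applying Lemma~\ref{lem:semistable}(a) to $M$ and
Lemma~\ref{lem:semistable}(b) to $\Lambda$, we obtain
\begin{align*}
\vol(M)^{1/n} \le \vol\bigl((1-h)\Lambda\bigr)^{1/m}
&= p^{1/(p-1)} \vol(\pi\Lambda)^{1/m} \\
&\le p^{1/(p-1)} \vol(\Lambda)^{1/n}.
\end{align*}
Now take $n$th powers.
\end{proof}

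\begin{theorem} \label{thm:lattice}
For every finite group $W$ and every $W$-lattice $M$,
\[
\delta\bigl(H^1(W,M)\bigr) \le \rank M - \rank M^W .
\]
\end{theorem}

\begin{proof}
If $V'$ is a subrepresentation of $V$ and $M' = M \cap V'$, then
\[
H^1(W,M') \to H^1(W,M) \to H^1(W,M/M')
\]
is exact.
The right side of the desired inequality is additive, so we may assume that
$V$ is irreducible.
We may also assume that $A := H^1(W,M)$ is nonzero.
Then the action is nontrivial, since $H^1(W,\ZZ)=0$.

Let $p$ be the \emph{largest} prime dividing $|A|$.
By \eqref{eq:killed}, it divides the order of the image of $W$.
The function $(t-1)/\log t$ is increasing for $t>1$.
Thus Theorem~\ref{thm:irreducible} gives
\[
\delta(A) = \sum_{q \le p} v_q(|A|) \log q \cdot \frac{q-1}{\log q}
\le \frac{p-1}{\log p} \log |A| \le n . \qedhere
\]
\end{proof}

We note two consequences that will not be needed later.

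\begin{corollary}
\begin{enumerate}
\item Let $W$ be a finite group of automorphisms of a complex abelian
variety $B$, fixing the origin.  Then $\delta(\pi_0(B^W)) \le 2\dim B$.
\item Let $X$ be a smooth projective variety over $k$ with
$\Pic(\Xb) \cong \ZZ^\rho$, $\rho \ge 1$.
Then the algebraic Brauer group satisfies
$\delta(\Br_1(X)/\operatorname{im}\Br(k)) \le \rho-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first group is $H^1(W,H_1(B,\ZZ))$.
The second embeds in $H^1(\Gamma,\Pic(\Xb))$, and $\Gamma$ fixes an ample
class.
\end{proof}

\subsection{Solvable groups}

For solvable groups, $\delta$ can be replaced by $\omega$.
The reason is simpler than the one above: each irreducible constituent of
$V$ involves only one prime.

\begin{proposition} \label{prop:solvable}
If $W$ is solvable, then $\omega(H^1(W,M)) \le n$.
\end{proposition}

\begin{proof}
We first show that $\omega(A) \le n$ for each $p$-subgroup
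$A = \bigoplus \langle a_i \rangle$ of $H^1(W,M)$.
Using \eqref{eq:H1}, represent $a_i$ by $v_i \in \Lambda$, and let $P_i$ be
the convex hull of the orbit $Wv_i$.
The vertices of $P_i - v_i$ lie in $M$.
For $\mathbf{x} \in \NN^r$, let $f(\mathbf{x})$ be the cardinality of the
$W$-stable set
\[
\Bigl(\sum x_iP_i\Bigr) \cap \Bigl(\sum x_iv_i + M\Bigr).
\]
The number of lattice points in a Minkowski combination of lattice
polytopes is a polynomial in the coefficients, of degree at most
$n$~\cite{McMullen}.
So $f$ is such a polynomial, and $f(0)=1$.
The sum of the elements of the displayed set lies in $V^W$ and is congruent
to $f(\mathbf{x})\sum x_iv_i$ modulo $M$.
Hence $f(\mathbf{x})\sum x_ia_i=0$, and Lemma~\ref{lem:polynomial} applies.

Call an irreducible rational representation \emph{$p$-active} if it
contains a $W$-lattice whose first cohomology has $p$-torsion.
Such a representation is nontrivial.
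The image of $W$ in it has a nontrivial normal subgroup of prime power
order, and this subgroup has no nonzero fixed vectors.
By \eqref{eq:killed}, the representation is $p$-active for only one prime
$p$.

Let $V_p$ be the sum of the $p$-active irreducible subrepresentations of
$V$, and let $M_p = M \cap V_p$.
Then $\sum_p \dim V_p \le n$.
No constituent of $V/V_p$ is $p$-active, so $H^1(W,M/M_p)$ has no
$p$-torsion.
The $p$-part of $H^1(W,M)$ is therefore a quotient of the $p$-part of
$H^1(W,M_p)$.
By the first paragraph, it contributes at most $\dim V_p$ to $\omega$.
\end{proof}

\section{Homogeneous spaces}
\label{sec:homogeneous}

Let $H$ be a connected linear algebraic group over $k$.
A \emph{homogeneous space} of $H$ is an $H$-variety $U$ such that $H(\kb)$
is transitive on $U(\kb)$.  It need not have a rational point.

\begin{theorem} \label{thm:homogeneous}
If $U$ is a homogeneous space of dimension $n$, then
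$\delta(\Am(U/k)) \le n$.
\end{theorem}

We will break $U$ into fibers and bases until it is either a torsor under a
commutative group or a homogeneous space of a semisimple group with a very
restricted stabilizer.
Reductions of this kind, including the passage to nilpotent component
groups, go back to Springer~\cite{Springer}; see also~\cite{Borovoi}.

\subsection{Three lemmas on groups}

We identify algebraic groups over $\kb$ with their groups of points.
We write $S^\circ$ for the identity component of $S$, and $Z(S)$ for its
center.

\begin{lemma} \label{lem:permutation}
If a finite nilpotent group $Q$ acts faithfully on a set with $m$ elements,
then $\delta(Q) \le m$.
\end{lemma}

\begin{proof}
The group $Q$ embeds in the product of its images on the orbits, so we may
assume that it is transitive.
Both $Q$ and a point stabilizer are the products of their Sylow subgroups.
Hence the set is a product of sets of sizes $m_p$, where the Sylow subgroup
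$Q_p$ acts faithfully on the factor indexed by $p$.
Then $\delta(Q_p) \le (p-1)v_p(m_p!) \le m_p-1$, and
$\sum (m_p-1) \le \prod m_p = m$.
\end{proof}

The next lemma is an algebraic form of a known fact about compact Lie
groups~\cite[Appendix]{JMO}.

\begin{lemma} \label{lem:centralizer}
Let $K$ be a connected reductive group over $\kb$ and let $P \subset K$ be
a finite $p$-group.
If $y \in C_K(P)$ has finite order prime to $p$, then
$y \in C_K(P)^\circ$.
\end{lemma}

\begin{proof}
Since $y$ lies in a maximal torus of $K$, it is a central element of the
connected reductive group $K' = C_K(y)^\circ$.
In characteristic $0$, a finite supersolvable group of automorphisms of a
connected reductive group stabilizes a maximal
torus~\cite[II.5.16]{SS}.
So $P$ normalizes a maximal torus $T$ of $K'$, and $y \in T$.
The homomorphism $t \mapsto \prod_{c \in P} ctc^{-1}$ maps $T$ into
$C_K(P)^\circ$ and sends $y$ to $y^{|P|}$.
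Finally, $y$ is a power of $y^{|P|}$.
\end{proof}

Let $\mathcal{H} := \Hb \rtimes \Gamma$.
This group acts transitively on the $\kb$-points of any homogeneous space.

\begin{lemma} \label{lem:descent}
Let $E$ be a subgroup of $\mathcal{H}$ that maps onto $\Gamma$ and contains
an open subgroup of $\Gamma$.
Suppose $S := E \cap \Hb$ is closed in $\Hb$.
Then $E$ is the stabilizer of a $\kb$-point of a homogeneous space $U_E$
over $k$, with $\overline{U_E} = \Hb/S$.
An inclusion $E \subseteq E'$ of two such subgroups induces an
$H$-equivariant $k$-morphism $U_E \to U_{E'}$.
\end{lemma}

\begin{proof}
We have $\Hb/S = \mathcal{H}/E$ as sets.
For $\sigma \in \Gamma$, choose $h_\sigma \in \Hb$ with
$h_\sigma^{-1}\sigma \in E$.
Then $\sigma$ acts by $hS \mapsto \sigma(h)h_\sigma S$, which is a
semilinear automorphism of $\Hb/S$.
We may take $h_\sigma=1$ on an open subgroup of $\Gamma$, so this is a
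descent datum.
It is effective because $\Hb/S$ is quasi-projective.
The last statement follows from descent of morphisms.
\end{proof}

\subsection{Reduction to the primitive case}

Let $U$ be a homogeneous space of dimension $n>0$ and fix $x \in U(\kb)$.
Let $E$ be the stabilizer of $x$ in $\mathcal{H}$, and put
\[
S := E \cap \Hb, \qquad \pi := S/S^\circ .
\]
Then $E$ satisfies the hypotheses of Lemma~\ref{lem:descent}, and $U=U_E$.

\begin{definition}
A closed subgroup of $\Hb$ is \emph{admissible} if it is normalized by $E$.
We call $U$ \emph{primitive} if every connected admissible subgroup other
than $\Hb$ is contained in $S$.
\end{definition}

The group $S$ is admissible.
Admissibility passes to identity components, centers, unipotent radicals,
centralizers, normalizers and intersections.

\begin{proposition} \label{prop:primitive}
Suppose $H$ is semisimple and simply connected, and acts on $U$ with finite
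kernel.
If $U$ is primitive and $\pi$ is nilpotent, then $\delta(\Am(U/k)) \le n$.
\end{proposition}

We prove this in the next subsection.

\begin{proof}[Proof of Theorem~\ref{thm:homogeneous}]
We argue by induction on $n$ and then on $\dim H$, for all fields at once.
The case $n=0$ is trivial.

First, we may assume that $\pi$ is nilpotent.
If not, then some Sylow subgroup $P$ of $\pi$ is not normal.
The group $E$ acts on $\pi$ by conjugation; let $E_1$ be the stabilizer of
$P$.
By Sylow's theorem, $E = SE_1$, so $E_1$ maps onto $\Gamma$.
It contains any open subgroup of $\Gamma$ that fixes $x$ and acts trivially
on $\pi$.
Lemma~\ref{lem:descent} gives a finite cover $U_{E_1} \to U$ by a
homogeneous space whose stabilizer has component group $N_\pi(P) \ne \pi$.
Since $\Am(U/k) \subseteq \Am(U_{E_1}/k)$, we may replace $U$ by $U_{E_1}$
and repeat.

Dividing $H$ by the kernel of the action replaces $\pi$ by a quotient.
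So we may also assume that the action is faithful.

Suppose $U$ is not primitive.
Let $R \ne \Hb$ be a connected admissible subgroup not contained in $S$.
If $RS=\Hb$, then $RE = \mathcal{H}$, so $R$ is normal in $\mathcal{H}$.
In that case $R$ is defined over $k$ and transitive on $\Ub$, and we
conclude by induction on $\dim H$.
If $RS \ne \Hb$, consider the morphism $U \to Y := U_{RE}$.
Its geometric fibers are isomorphic to $RS/S = R/(R \cap S)$, which is
integral and of positive dimension.
The generic fiber is a homogeneous space over $k(Y)$ of the identity
component of the stabilizer of the generic point of $Y$.
Both it and $Y$ have dimension less than $n$, so we conclude by induction
and Lemma~\ref{lem:fibration}.

Now suppose $U$ is primitive.
A proper connected normal $k$-subgroup of $H$ is admissible, hence
contained in $S$, hence trivial.
Therefore $H$ is a vector group, a torus, or semisimple.

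In the first two cases, $S=1$ and $\Pic(\Ub)=0$.
The module $M = \kb[U]^\times/\kb^\times$ is zero or a lattice of rank $n$.
The group $\Gamma$ acts on $M$ through a finite quotient $W$, and
$H^1(\Gamma,M)=H^1(W,M)$ since $M$ is torsion-free.
The result follows from Lemma~\ref{lem:HS}(a) and
Theorem~\ref{thm:lattice}.

In the last case, replace $H$ by its simply connected cover.
Then $U$ is still primitive, and $\pi$ is replaced by a central extension,
which is still nilpotent.
Proposition~\ref{prop:primitive} applies.
\end{proof}

\subsection{The primitive case}

\begin{proof}[Proof of Proposition~\ref{prop:primitive}]
Since $\Hb$ is semisimple and simply connected, $\Ub$ has no nonconstant
units and every line bundle on $\Ub$ has a unique $\Hb$-linearization.
Taking the fiber at $x$ identifies $\Pic(\Ub)$ with the character group
$\widehat{S}$; see~\cite{KKV}.
The Galois action corresponds to the natural action of $E$.
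By Lemma~\ref{lem:HS}(b),
\begin{equation} \label{eq:quotient}
\Am(U/k) \text{ is a quotient of } \Pic(\Ub)^\Gamma = \widehat{S}^E .
\end{equation}

\smallskip
\emph{Case 1: $S^\circ$ is not reductive.}
Let $N \ne 1$ be the unipotent radical of $S^\circ$.
The group $N_{\Hb}(N)^\circ$ is admissible, proper, and contains $S^\circ$.
By primitivity, it equals $S^\circ$.
A unipotent subgroup of a connected reductive group that equals the
unipotent radical of its normalizer has parabolic normalizer, by a theorem
of Borel and Tits~\cite[\S 30.3]{Humphreys}.
Hence $S$ is parabolic and $U$ is a smooth Fano variety.

The group $E$ permutes the maximal parabolic subgroups
$P_1,\ldots,P_t$ containing $S$.
The intersection of the members of one orbit is connected, admissible and
proper, so it equals $S$.
Thus there is only one orbit.
The ample generators of the groups $\Pic(\Hb/P_i)$ pull back to a basis
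$D_1,\ldots,D_t$ of $\Pic(\Ub)$.
So $\Pic(\Ub)^\Gamma$ is generated by the ample class $D=\sum D_i$.
Write $-K_U = dD$.
The index of a smooth Fano variety is at most $n+1$, so $d \le n+1$.
Since $K_U$ is defined over $k$, the order of $\Am(U/k)$ divides $d$, and
$\delta(d) \le d-1 \le n$.

\smallskip
From now on, $S^\circ$ is reductive.  We claim that
\begin{equation} \label{eq:divides}
|\Am(U/k)| \text{ divides } |\pi| .
\end{equation}
By \eqref{eq:quotient}, it suffices to show that each $E$-invariant
character of $S$ is trivial on $S^\circ$.
If one is not, then it is nontrivial on the torus $Z=Z(S^\circ)^\circ$.
The group $E$ acts on the characters of $Z$ through a finite quotient,
because $S^\circ$ and an open subgroup of $\Gamma$ act trivially.
So $Z$ also has a nontrivial $E$-invariant cocharacter.
The parabolic subgroup of $\Hb$ defined by this cocharacter is admissible
and proper, hence contained in $S$.
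Then $S$ is a proper parabolic subgroup, which is not reductive.
This contradiction proves \eqref{eq:divides}.

Let $T_S$ be a maximal torus of $S^\circ$, and let $T \supseteq T_S$ be a
maximal torus of $\Hb$.
Put $s = \dim T_S$ and $r = \dim T$.
A subgroup of $T_S$ acting trivially on the tangent space at $x$ acts
trivially on $\Ub$, by linear reductivity.
Since the action has finite kernel,
\begin{equation} \label{eq:span}
\text{the weights of $T_S$ on }
\operatorname{Lie}\Hb/\operatorname{Lie}S
\text{ span a lattice of rank } s .
\end{equation}

\smallskip
\emph{Case 2: $S^\circ$ is reductive and $s=r$.}
Choose a Borel subgroup $B$ of $S^\circ$ containing $T$.
Then $\pi \cong (N_S(T) \cap N_S(B))/T$, which is a subgroup of the Weyl
group of $\Hb$.
It permutes the $n$ roots of $\Hb$ that are not roots of $S^\circ$.
By \eqref{eq:span}, it does so faithfully.
Lemma~\ref{lem:permutation} gives $\delta(\pi) \le n$, and we conclude by
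\eqref{eq:divides}.

\smallskip
From now on, $s<r$.
The group $Z(S^\circ)$ is contained in $T_S$.
So $C_{\Hb}(Z(S^\circ))^\circ$ is a connected admissible subgroup
containing $T$, and it cannot lie in $S$.
By primitivity, it is all of $\Hb$.  In other words,
\[
Z(S^\circ) \subseteq Z(\Hb).
\]
In particular, $S^\circ$ is semisimple (possibly trivial).

Let $C$ be the centralizer of $S^\circ$ in $S$.
Then $C \cap S^\circ = Z(S^\circ)$ is finite and central, and
$C/Z(S^\circ)$ embeds in $\pi$.
Hence $C$ is a finite nilpotent group.
Its Sylow subgroups $C_p$ are admissible.

\smallskip
\emph{Case 3: $s<r$ and some $C_p$ is not central in $\Hb$.}
By primitivity, $C_{\Hb}(C_p)^\circ \subseteq S^\circ$.
We show that $\pi$ is a $p$-group.

Suppose a prime $q \ne p$ divides $|\pi|$.
Every component of $S$ contains an element of finite order, so there is an
element $y \in S \setminus S^\circ$ whose order is a power of $q$.
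Let $c \in C_p$.
The commutator $[y,c]$ lies in $C_p$, because $C_p$ is normal in $S$.
It also lies in $S^\circ$, because $\pi$ is nilpotent.
It is therefore central in $\Hb$, and $[y,c]^j = [y^j,c]$ for all $j$.
Its order is then a power of both $p$ and $q$, so $[y,c]=1$.
Thus $y$ centralizes $C_p$.
Lemma~\ref{lem:centralizer} gives
$y \in C_{\Hb}(C_p)^\circ \subseteq S^\circ$, a contradiction.

By \eqref{eq:divides}, the group $\Am(U/k)$ is a finite $p$-group.
Since $\Ub$ is unirational, Proposition~\ref{prop:one_prime} gives
$\delta(\Am(U/k)) \le \omega(\Am(U/k)) \le n$.

\smallskip
\emph{Case 4: $s<r$ and $C \subseteq Z(\Hb)$.}
The center of a simple group of rank $r'$ has order at most $r'+1$.
Hence $\delta(C) \le \delta(Z(\Hb)) \le r$.
The nilpotent group $S/CS^\circ$ embeds in the outer automorphism group of
$S^\circ$, which acts faithfully on the $s$ vertices of the Dynkin diagram.
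By Lemma~\ref{lem:permutation}, we have $\delta(S/CS^\circ) \le s$.
Therefore $\delta(\pi) \le r+s$.

It remains to see that $r+s \le n$.
The zero weight space of $T_S$ in
$\operatorname{Lie}\Hb/\operatorname{Lie}S$ contains
$\operatorname{Lie}T/\operatorname{Lie}T_S$, which has dimension $r-s$.
The nonzero weights come in opposite pairs, since both Lie algebras are
self-dual representations of $T_S$.
By \eqref{eq:span}, there are at least $s$ such pairs.
Thus $n \ge (r-s)+2s$, and we conclude by \eqref{eq:divides}.
\end{proof}

\subsection{Consequences}

\begin{corollary} \label{cor:splitting}
Let $A$ be a central simple $k$-algebra of period $m$.
Every homogeneous space whose function field splits $A$ has dimension at
least $\delta(m)$.
If the index of $A$ is squarefree, then the least such dimension is
$\sum_{p \mid m}(p-1)$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:homogeneous}.
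If the index is squarefree, then $A$ is Brauer equivalent to a tensor
product of division algebras of degree $p$, one for each prime $p \mid m$.
The product of their Severi-Brauer varieties is homogeneous and splits $A$.
\end{proof}

\begin{corollary} \label{cor:complexity}
Let $X$ be a smooth projective geometrically rationally connected variety
over $k$.
Suppose a connected linear algebraic group acts on $X$, and that the
general orbit has codimension $c \le 2$.
Then $\delta(\Am(X/k)) \le \dim X$.
\end{corollary}

\begin{proof}
By Rosenlicht's theorem~\cite{Rosenlicht}, a dense invariant open subset of
$X$ has a geometric quotient $Y$.
The generic fiber is a homogeneous space of dimension $\dim X - c$.
The variety $Y$ has dimension $c \le 2$ and is dominated by a rationally
connected variety, so it is geometrically rational.
If $c=0$, then $\Am(Y/k)=0$.
If $c=1$, then $Y$ is birational to a conic and $|\Am(Y/k)| \le 2$.
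If $c=2$, then $\Am(Y/k)$ is one of $0$, $\ZZ/2\ZZ$, $(\ZZ/2\ZZ)^2$ and
$\ZZ/3\ZZ$ by \cite[Proposition~5.3]{CKM}.
In all cases $\delta(\Am(Y/k)) \le c$.
Now use Lemma~\ref{lem:fibration} and Theorem~\ref{thm:homogeneous}.
\end{proof}

\begin{remark} \label{rem:RC}
One would like to remove the group action from
Corollary~\ref{cor:complexity}.
The image of a rational self-map of the Severi-Brauer variety of $A$ is
geometrically unirational, and its function field splits $A$.
So that stronger statement would imply the conjecture of \cite{CKM} for
algebras of squarefree index in characteristic $0$.
Our results give the conjectured bound only for images that are birational
to varieties as in Theorem~\ref{thm:homogeneous} or
Corollary~\ref{cor:complexity}, or to towers of such varieties.
\end{remark}

\section{Upper bounds for finite group actions}
\label{sec:bounds}

\begin{theorem} \label{thm:main}
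Let $X$ be a smooth projective rationally connected complex variety of
dimension $n$.
Suppose some connected linear algebraic group acts on $X$ with an orbit of
codimension at most $2$.
Then
\[
\delta(\Am(X,G)) \le n
\]
for every finite group $G$ acting on $X$.
Conversely, if $\delta(m) \le n$, then $|\Am(X,G)|=m$ for some product of
projective spaces $X$ of dimension $n$ and some finite abelian group $G$.
\end{theorem}

An almost homogeneous variety is unirational, so this contains
Theorem~\ref{thm:1}.

\begin{proof}
Since $H^1(X,\mathcal{O}_X)=0$, the connected group $H=\Aut(X)^\circ$ fixes
the class of a very ample line bundle.  Hence it is linear.
Its general orbit has codimension at most $2$.
The group $G$ acts on $H$ by conjugation, compatibly with the action of $H$
on $X$.
Thus the connected linear $k$-group ${}^L\!H$ acts on ${}^L\!X$, with
general orbit of the same codimension.
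The inequality follows from Corollary~\ref{cor:complexity} and
Lemma~\ref{lem:twist}.

For the converse, the group $A = \bigoplus_p (\ZZ/p\ZZ)^{v_p(m)}$ has order
$m$ and $\omega(A)=\delta(m)$.
It is realized in Proposition~\ref{prop:products} below.
\end{proof}

\begin{theorem} \label{thm:period}
Let $e(n)$ be the largest exponent of $\Am(X,G)$, where $X$ runs over the
almost homogeneous varieties of dimension $n$ and $G$ over all finite
groups.
Then $\log e(n) \sim \sqrt{n \log n}$.
The same holds if $X$ runs over the toric varieties only.
\end{theorem}

\begin{proof}
Let $g(n)$ be the largest order of a permutation of $n$ letters.
Equivalently, $g(n)$ is the largest product of powers of distinct primes
whose sum is at most $n$.
Landau~\cite{Landau} proved that $\log g(n) \sim \sqrt{n \log n}$.
By Proposition~\ref{prop:products}, the period $g(n)$ occurs on a toric
variety of dimension $n$.

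For the upper bound, let $m$ be a period that occurs.
Let $p_1,\ldots,p_t$ be its prime divisors, and put $m_0 = p_1\cdots p_t$.
Theorem~\ref{thm:main} gives $\sum (p_i-1) \le n$.
The summands are distinct positive integers, so $t \le \sqrt{2n}$.
Hence $m_0 \le g(n+\lfloor \sqrt{2n} \rfloor)$.
By \eqref{eq:DS}, every prime power dividing $m$ is at most $n+1$.
So $m/m_0$ involves only primes $p \le \sqrt{n+1}$, each of which
contributes a factor of at most $n+1$.
There are $O(\sqrt{n}/\log n)$ such primes.  Therefore
\[
\log m \le \log g\bigl(n+\lfloor \sqrt{2n} \rfloor\bigr) + O(\sqrt{n})
= (1+o(1))\sqrt{n \log n}. \qedhere
\]
\end{proof}

\begin{theorem} \label{thm:toric}
Consider smooth projective toric varieties $X$ of dimension $n$, together
with finite groups $G$ that preserve the open orbit and act on the
character lattice through a solvable group.
A finite abelian group $A$ is isomorphic to $\Am(X,G)$ for such a pair if
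and only if $\omega(A) \le n$.
\end{theorem}

\begin{proof}
Let $T$ be the open orbit, let $M = \CC[T]^\times/\CC^\times$, and let $W$
be the image of $G$ in $\operatorname{GL}(M)$.
Apply Lemma~\ref{lem:HS}(a) to the open subset ${}^LT$ of ${}^L\!X$.
Together with Lemma~\ref{lem:twist}, it shows that $\Am(X,G)$ is a
subquotient of $H^1(W,M)$.
Proposition~\ref{prop:solvable} gives the inequality, and
Proposition~\ref{prop:products} gives the converse.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Products of projective spaces}

The sharpness statements all come from the following standard
construction; compare \cite[\S 7.1]{DS}.

\begin{proposition} \label{prop:products}
Let $A$ be a finite abelian group with $\omega(A) \le n$.
Then $A \cong \Am(X,G)$, where $X$ is a product of projective spaces of
dimension $n$ and $G$ is a finite abelian group preserving the open torus
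orbit.
\end{proposition}

\begin{proof}
Write $A = \bigoplus \ZZ/q_i\ZZ$ with $q_i$ prime powers, and let
\[
X = \PP^{n-\omega(A)} \times \prod_i \PP^{q_i-1}, \qquad
G = \prod_i (\ZZ/q_i\ZZ)^2 .
\]
The two generators of the $i$th factor of $G$ act on $\PP^{q_i-1}$ by
$x_j \mapsto x_{j+1}$ and $x_j \mapsto \zeta_i^j x_j$, where $\zeta_i$ is a
primitive $q_i$th root of unity.
On a line bundle of multidegree $(a_0,a_1,\ldots)$, the commutator of their
lifts is $\zeta_i^{\pm a_i}$.
So a linearization can exist only if $q_i \mid a_i$ for all $i \ge 1$.
In that case the given matrices define one.
Hence $\Am(X,G) \cong A$.
\end{proof}

Table~\ref{tab:orders} lists the orders that first appear in each small
dimension, next to the bound \eqref{eq:DS} for the period.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}
\hline
$n$ & Orders $m$ with $\delta(m)=n$ & $\lcm\{1,\ldots,n+1\}$\\
\hline
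$1$ & $2$ & $2$\\
$2$ & $3,\ 4$ & $6$\\
$3$ & $6,\ 8$ & $12$\\
$4$ & $5,\ 9,\ 12,\ 16$ & $60$\\
$5$ & $10,\ 18,\ 24,\ 32$ & $60$\\
$6$ & $7,\ 15,\ 20,\ 27,\ 36,\ 48,\ 64$ & $420$\\
\hline
\end{tabular}
\caption{Orders of Amitsur groups of almost homogeneous varieties}
\label{tab:orders}
\end{table}

\subsection{Irreducible lattices}

Equality holds in Theorem~\ref{thm:irreducible} when the group of $p$th
roots of unity acts on $\ZZ[\zeta_p]$.

An irreducible lattice can involve many primes.
Let the symmetric group $S_m$ act on the root lattice $M$ of type
$A_{m-1}$.
Then $\Lambda$ is the weight lattice and $H^1(S_m,M) \cong \ZZ/m\ZZ$.
So the separation of primes used in Proposition~\ref{prop:solvable} fails
in general, starting with $m=6$.

For the del Pezzo surface of degree $6$, the character lattice has rank $2$
and $W$ is a subgroup of the dihedral group of order $12$.
If $3$ divides $|W|$, then the action is irreducible, and
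Theorem~\ref{thm:irreducible} gives $|H^1(W,M)| \le 3$.
Otherwise $H^1(W,M)$ is a $2$-group, of order at most $4$ by
Theorem~\ref{thm:lattice}.
Both bounds are attained in \cite[Table~1]{DS}.

\subsection{The hypotheses}

In Theorem~\ref{thm:lattice}, the group must be finite.
If $W$ is the principal congruence subgroup of level $m$ in
$\operatorname{SL}_2(\ZZ)$, then $H^1(W,\ZZ^2)$ contains $(\ZZ/m\ZZ)^2$.

In Theorem~\ref{thm:1}, the group with a dense orbit must be linear.
Let $G \cong (\ZZ/m\ZZ)^2$ act on an elliptic curve by translations.
A line bundle of degree $m$ is $G$-invariant, and its theta group gives a
class of order $m$ in $H^2(G,\CC^\times)$.

\end{document}
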